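\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\neps}{n_\eps}
\newcommand{\ceps}{c_\eps}
\newcommand{\ueps}{u_\eps}
\newcommand{\reps}{\rho_\eps}
\newcommand{\onz}{\overline{n_0}}
\newcommand{\proj}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dual}{(W^{1,2}(\Omega))^\star}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title{A short proof of boundedness and stabilization\\ in a degenerate chemotaxis-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study chemotaxis-Stokes systems modeled on
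\[
\left\{\begin{array}{rcl}
n_t+u\cdot\nabla n&=&\nabla\cdot(n^{m-1}\nabla n)-\nabla\cdot(n\nabla c),\\[1mm]
c_t+u\cdot\nabla c&=&\Delta c-nc,\\[1mm]
u_t+\nabla P&=&\Delta u+n\nabla\phi,\qquad\nabla\cdot u=0,
\end{array}\right.
\]
in smooth bounded convex domains of $\R^3$. By a theorem of Winkler, for $m>\frac98$ there are global bounded weak solutions which converge to $(\frac1{|\Omega|}\io n_0,0,0)$.

We give a short proof of this theorem. One differential inequality, which uses only conservation of mass and the maximum principle as input, bounds $\nabla c$ in $L^4(\Omega)$. A level set argument then bounds $n$. Neither the logarithmic entropy nor a bootstrap of integrability exponents is needed. The same proof covers $m>\frac{13}{12}$ and shows that the convergence is exponential.
\end{abstract}

\section{Introduction}

This note is concerned with the system
\begin{equation}\label{0}
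\left\{\begin{array}{rcll}
n_t+u\cdot\nabla n&=&\nabla\cdot(D(n)\nabla n)-\nabla\cdot(n\nabla c),\quad&x\in\Omega,\ t>0,\\[1mm]
c_t+u\cdot\nabla c&=&\Delta c-nc,&x\in\Omega,\ t>0,\\[1mm]
u_t+\nabla P&=&\Delta u+n\nabla\phi,\qquad\nabla\cdot u=0,\quad&x\in\Omega,\ t>0,
\end{array}\right.
\end{equation}
for bacteria of density $n$ which consume oxygen of concentration $c$, swim up its gradient, and drive a slow flow $u$ by their weight. The model goes back to \cite{tuval}, and diffusivities of the form $D(s)=s^{m-1}$ with $m>1$ were introduced in \cite{DLM}.

In three dimensions, weak solutions that are bounded locally in time were found for $m>\frac87$ in \cite{TW} (see \cite{zheng} for $m>\frac{10}9$), and globally bounded ones for $m>\frac76$ in \cite{W15}. Winkler \cite{W18} proved boundedness and stabilization for
\begin{equation}\label{m98}
m>\frac98 .
\end{equation}
His proof starts from a quasi-energy containing $\io n\ln n+\frac12\io\frac{|\nabla c|^2}{c}$. It raises the integrability of $n$ by two successive infinite iterations, the second of which uses maximal Sobolev regularity at every step, and it then applies a Moser iteration.

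Later work has lowered the threshold by means of further estimates. The range $m>\frac{11}4-\sqrt3$ is reached in \cite{JWY} from the same quasi-energy by another iteration; see also \cite{TX1}. For pure power diffusion and smoother data, Jin \cite{jin} obtains boundedness for every $m>1$. She supplements the quasi-energy by a second order analysis of $\io\frac{|\nabla n|^2}{n}$ when $m\le\frac54$, and refers to \cite{W15,W18} for larger $m$. Winkler \cite{W22} treats diffusivities which are merely large at infinity and satisfy $\liminf_{s\searrow0}D(s)/s>0$, using entropy structures with multiplicative couplings. Together with earlier results this also covers all $m>1$. For linear diffusion, the recent preprints \cite{SWY1,SWY2} establish global regularity in $\R^3$ and, without fluid, in bounded domains, by rescaling and $\eps$-regularity arguments.

\medskip
\noindent{\bf Main results.}\quad
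Our aim is not to enlarge the known range of $m$, but to show that the theorem of \cite{W18} needs none of these tools. We assume that
\begin{equation}\label{D}
D\in C^0([0,\infty))\quad\mbox{and}\quad D(s)\ge k_Ds^{m-1}\quad\mbox{for all }s\ge0
\end{equation}
with some $k_D>0$ and $m>1$, and we impose the conditions
\begin{equation}\label{0b}
(D(n)\nabla n-n\nabla c)\cdot\nu=0,\quad\frac{\partial c}{\partial\nu}=0,\quad u=0\quad\mbox{on }\pO,
\qquad(n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{equation}
The initial data are supposed to satisfy
\begin{equation}\label{init}
\left\{\begin{array}{l}
n_0\in L^\infty(\Omega)\mbox{ with }n_0\ge0\mbox{ and }n_0\not\equiv0,\\
c_0\in W^{1,\infty}(\Omega)\mbox{ with }c_0\ge0,\\
u_0\in D(A^\alpha)\mbox{ for some }\alpha\in(\frac34,1).
\end{array}\right.
\end{equation}
Here $A=-\proj\Delta$ is the Stokes operator with domain $W^{2,2}(\Omega)\cap W_0^{1,2}(\Omega)\cap L^2_\sigma(\Omega)$, and $\proj$ is the Helmholtz projection onto $L^2_\sigma(\Omega)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\overline\psi:=\frac1{|\Omega|}\io\psi$.

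\begin{theo}\label{main}
Let $\Omega\subset\R^3$ be a bounded convex domain with smooth boundary, let $\phi\in W^{1,\infty}(\Omega)$, and assume \eqref{D} with
\begin{equation}\label{m}
m>\frac{13}{12}.
\end{equation}
Then for all data as in \eqref{init}, the problem \eqref{0}, \eqref{0b} has a global weak solution in the sense of Definition \ref{weak} such that
\begin{equation}\label{reg}
\left\{\begin{array}{l}
n\in L^\infty(\Omega\times(0,\infty))\cap C^0([0,\infty);(W_0^{2,2}(\Omega))^\star),\\[1mm]
c\in\bigcap_{p>1}L^\infty((0,\infty);W^{1,p}(\Omega))\cap C^0(\bom\times[0,\infty))\cap C^{1,0}(\bom\times(0,\infty)),\\[1mm]
u\in L^\infty(\Omega\times(0,\infty))\cap L^2_{loc}([0,\infty);W_0^{1,2}(\Omega)\cap L^2_\sigma(\Omega))\cap C^0(\bom\times[0,\infty)).
\end{array}\right.
\end{equation}
For each $p\in[1,\infty)$ there are $\lambda>0$ and $C>0$ such that
\begin{equation}\label{decay}
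\|n(\cdot,t)-\onz\|_{L^p(\Omega)}+\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|u(\cdot,t)\|_{L^\infty(\Omega)}\le Ce^{-\lambda t}\qquad\mbox{for all }t\ge1.
\end{equation}
\end{theo}

Since $\frac{13}{12}<\frac98$, and since our assumptions on $D$, $\phi$ and $n_0$ are weaker than those in \cite{W18}, this contains \cite[Theorem 1.1]{W18}.

The core of the proof is Section \ref{s3}. The evolution of $\io|\nabla c|^4$ dissipates $\io n|\nabla c|^4$, at the cost of $\int_{\{n>1\}}|\nabla n|^2$ and of $\io|\nabla u|^3$. We test the first equation so that exactly the former cost is dissipated, which in turn costs $\int_{\{n>1\}}n^{4-2m}|\nabla c|^2$. We test the third equation so that the latter is dissipated, which costs $\io n^{5/2}$. As
\[
n^{4-2m}|\nabla c|^2\le\eta\,n|\nabla c|^4+\frac1{4\eta}n^{7-4m}\qquad\mbox{for }\eta>0,
\]
only pure powers of $n$ remain, and conservation of mass allows us to absorb every power below $\frac83$. This bounds $\nabla c$ in $L^4(\Omega)$, and since $4>3$, boundedness of $n$ follows (Section \ref{s4}). One further functional then yields both the compactness needed for existence and the decay (Sections \ref{s5}--\ref{s7}).

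Several ingredients are taken from earlier work. Sums of functionals of $n$, $\nabla c$ and $\nabla u$ are used in \cite{W15}, and the inequality \eqref{six} is well known (see e.g.\ \cite{LW}). The idea of keeping the favorable contribution of consumption in gradient estimates for $c$ is central to \cite{jin} and \cite{W22}. The number $\frac{13}{12}$ also occurs in \cite{TX2}, where a problem with Dirichlet data for $c$ is treated by induction. Our regularization is the volume filling mechanism of \cite{HP}, the level set method is that of De Giorgi and Stampacchia \cite{stamp}, and the monotonicity argument in Lemma \ref{limit} is in the spirit of \cite{AL}. What we contribute is the choice of three testing procedures which close in a single step, and the resulting short proof. No lemma from the chemotaxis literature is assumed, apart from linear estimates for the heat semigroup.

\section{Approximation by non-degenerate problems with saturated taxis}\label{s2}

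From now on the hypotheses of Theorem \ref{main} are in force. We first state the linear theory that will be used.

\medskip
\noindent{\bf (S)} {\it The Stokes operator} (\cite{sohr,henry}). We have $\|A^{1/2}v\|_2=\|\nabla v\|_2$, $\|v\|_{W^{2,2}(\Omega)}\le C\|Av\|_2$ and $D(A^\alpha)\hookrightarrow C^0(\bom)\cap W_0^{1,2}(\Omega)$. For $f\in L^\infty((0,T);L^2(\Omega))$, the solution of $u_t+Au=\proj f$ with $u(0)=u_0$ belongs to $C^0([0,T];D(A^\alpha))\cap L^2((0,T);D(A))\cap W^{1,2}((0,T);L^2_\sigma(\Omega))$. With some $\mu>0$ and $C>0$ independent of $T$, it satisfies
\begin{equation}\label{stokes}
\|A^\alpha u(t)\|_2\le e^{-\mu t}\|A^\alpha u_0\|_2+C\int_0^t(t-s)^{-\alpha}e^{-\mu(t-s)}\|\proj f(s)\|_2\,ds .
\end{equation}
By linearity and H\"older's inequality, if $f_j\to f$ boundedly and a.e.\ in $\Omega\times(0,T)$, then the corresponding solutions converge in $C^0([0,T];D(A^\alpha))$.

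\medskip
\noindent{\bf (H)} {\it The Neumann heat semigroup} (\cite[Theorems 1.4.3 and 1.6.1]{henry}, \cite[Lemma 1.3]{W10}). For $p\in[2,\infty)$, the semigroup $(e^{t\Delta})_{t\ge0}$ is bounded and strongly continuous on $W^{1,p}(\Omega)$. With $\theta:=\frac1{16}$ and $\beta:=\frac{15}{16}$, so that $1+\theta<2\beta-\frac34$, we have
\begin{equation}\label{heat}
\|e^{t\Delta}\psi\|_{C^{1+\theta}(\bom)}\le C(1+t^{-\beta})\|\psi\|_4\qquad\mbox{for all }t>0\mbox{ and }\psi\in L^4(\Omega).
\end{equation}

\noindent{\bf (L)} {\it Linear parabolic equations} (\cite[Chapter 3]{LM}, \cite{simon}). Let $Q:=\Omega\times(0,T)$ and
\[
\W:=\big\{z\in L^2((0,T);W^{1,2}(\Omega)):\ z_t\in L^2((0,T);\dual)\big\}.
\]
This space embeds into $C^0([0,T];L^2(\Omega))$ and compactly into $L^2(Q)$. For $z\in\W$ and $G\in C^1(\R)$ with Lipschitz derivative, $\ddt\io G(z)=\langle z_t,G'(z)\rangle$. If $a,b,q$ are bounded and measurable with $\inf a>0$, and if $g\in L^2(Q;\R^3)$ and $z_0\in L^2(\Omega)$, then
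\[
z_t+b\cdot\nabla z+qz=\nabla\cdot(a\nabla z-g),\qquad(a\nabla z-g)\cdot\nu|_{\pO}=0,\qquad z(0)=z_0,
\]
has a unique weak solution $z\in\W$. Its norm is bounded in terms of $T$, $\inf a$ and the norms of $a,b,q,g,z_0$. If $a\equiv1$, $g\equiv0$ and $z_0\in W^{1,4}(\Omega)$, then $L^4$ theory (\cite{DHP}), applied to $z-e^{t\Delta}z_0$, shows that $z\in C^0([0,T];W^{1,4}(\Omega))$, that $z_t,D^2z\in L^4(\Omega\times(\tau,T))$ for $\tau\in(0,T)$, and that $\frac{\partial z}{\partial\nu}=0$. This last statement serves only to justify computations.

\medskip
For $0<\eps<\eps_0:=(1+\|n_0\|_\infty)^{-1}$ we put $D_\eps:=D+\eps$ and $T_\eps:=\frac1\eps$. In $\Omega\times(0,T_\eps)$ we consider
\begin{equation}\label{0eps}
\left\{\begin{array}{l}
\partial_t\neps+\ueps\cdot\nabla\neps=\nabla\cdot\big(D_\eps(\neps)\nabla\neps-\neps(1-\eps\neps)\nabla\ceps\big),\\[1mm]
\partial_t\ceps+\ueps\cdot\nabla\ceps=\Delta\ceps-\neps\ceps,\\[1mm]
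\partial_t\ueps+A\ueps=\proj[\neps\nabla\phi],
\end{array}\right.
\end{equation}
with no-flux conditions for $\neps$ and $\ceps$ and with initial data $(n_0,c_0,u_0)$. Since $\ueps$ is solenoidal and vanishes on $\pO$, we have $\io\ueps\cdot\nabla G(z)=0$. Hence the transport terms drop out whenever one of the first two equations is tested by a function of its own unknown.

\begin{lem}\label{exist}
For each $\eps\in(0,\eps_0)$, the problem \eqref{0eps} has a solution with $\neps,\ceps\in\W$, where $T=T_\eps$, and with $\ceps$ and $\ueps$ as regular as stated in {\rm(L)} and {\rm(S)}. For all $t\in[0,T_\eps]$,
\begin{equation}\label{basic}
0\le\neps\le\frac1\eps,\qquad\io\neps=\io n_0\qquad\mbox{and}\qquad0\le\ceps\le M:=\|c_0\|_\infty+1 .
\end{equation}
\end{lem}

\begin{proof}
For $v\in L^2(Q)$ let $\hat v:=\min\{v_+,\frac1\eps\}$. Using (S) and (L), we solve in this order the linear problems
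\begin{gather*}
u_t+Au=\proj[\hat v\nabla\phi],\qquad c_t+u\cdot\nabla c=\Delta c-\hat vc,\\
n_t+u\cdot\nabla n=\nabla\cdot\big(D_\eps(\hat v)\nabla n-\hat v(1-\eps\hat v)\nabla c\big)
\end{gather*}
with the given initial and boundary conditions, and we set $Sv:=n$. Then $u$ is bounded in $C^0(\overline Q)$, and $c$ and $n$ are bounded in $\W$, independently of $v$. So $S$ has relatively compact range in $L^2(Q)$.

Let $v_j\to v$ in $L^2(Q)$. Along a subsequence, $\hat v_j\to\hat v$ boundedly and a.e., $u_j\to u$ uniformly, and $c_j$ and $n_j$ converge weakly in $\W$. The limits solve the linear problems belonging to $v$, so by uniqueness $Sv_j\to Sv$ in $L^2(Q)$. Thus $S$ is continuous, and Schauder's theorem provides a fixed point $n$.

As $\hat n(1-\eps\hat n)=0$ wherever $n\notin(0,\frac1\eps)$, testing by $n_-$ and by $(n-\frac1\eps)_+$ shows that $0\le n\le\frac1\eps$. Hence $\hat n=n$, and \eqref{0eps} holds. The other claims follow on testing the first equation by $1$, and the second by $c_-$ and $(c-M)_+$.
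\end{proof}

Below, constants never depend on $\eps\in(0,\eps_0)$ or on $t$. Differential inequalities hold for a.e.\ $t\in(0,T_\eps)$. The functionals in them are continuous on $[0,T_\eps]$ and locally absolutely continuous in $(0,T_\eps)$.

\section{A time-independent $L^4$ bound for $\nabla\ceps$}\label{s3}

In this section we abbreviate
\begin{equation}\label{r}
\reps:=(\neps-1)_+\qquad\mbox{and}\qquad r:=\max\Big\{\frac52,\,7-4m\Big\},
\end{equation}
and we note that \eqref{m} is equivalent to $r<\frac83$. Under \eqref{m98} we simply have $r=\frac52$.

We begin with the signal. Only the part $\reps\ceps$ of the consumption term is integrated by parts, so that the degeneracy of $D$ plays no role.

\begin{lem}\label{lemc}
There is $C>0$ such that
\begin{equation}\label{ineqc}
\ddt\io|\nabla\ceps|^4+\frac1C\io|\nabla\ceps|^6+4\io\neps|\nabla\ceps|^4
\le C\Big\{\io|\nabla\reps|^2+\io|\nabla\ueps|^3+1\Big\}.
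\end{equation}
\end{lem}

\begin{proof}
We omit the index $\eps$ and write $V:=|\nabla c|^2\nabla c$ and $I:=\io|\nabla c|^2|D^2c|^2$. For a.e.\ $t$ we have $c\in W^{2,4}(\Omega)\subset C^1(\bom)$, and $V\cdot\nu=0$ on $\pO$. Integration by parts, justified by mollifying $c$ in time, gives
\begin{equation}\label{start}
\frac14\ddt\io|\nabla c|^4=-\io(\nabla\cdot V)\,c_t=\io(\nabla\cdot V)\Big\{-\Delta c+u\cdot\nabla c+\rho c+(n-\rho)c\Big\}.
\end{equation}
We estimate the four terms in turn.

If $c$ is smooth, the identity $\nabla c\cdot\nabla\Delta c=\frac12\Delta|\nabla c|^2-|D^2c|^2$ yields
\[
-\io(\nabla\cdot V)\Delta c=-I-\frac12\io\big|\nabla|\nabla c|^2\big|^2+\frac12\int_{\pO}|\nabla c|^2\frac{\partial|\nabla c|^2}{\partial\nu}\le-I .
\]
Here we used that on the boundary of a convex domain, $\frac{\partial c}{\partial\nu}=0$ implies $\frac{\partial|\nabla c|^2}{\partial\nu}\le0$ (\cite[Lemme 2.I.1]{lions}). The resulting inequality extends to our $c$, because the smooth functions $e^{\tau\Delta}c$ converge to $c$ in $W^{2,4}(\Omega)$ as $\tau\searrow0$. Next, since $\io u\cdot\nabla|\nabla c|^4=0$,
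\[
\io(\nabla\cdot V)(u\cdot\nabla c)=-\io|\nabla c|^2\,\nabla c\cdot(\nabla u\,\nabla c)\le\io|\nabla u||\nabla c|^4 .
\]
The third term produces the additional dissipation:
\[
\io(\nabla\cdot V)\rho c=-\io\rho|\nabla c|^4-\io c\,V\cdot\nabla\rho
\le-\io n|\nabla c|^4+\io|\nabla c|^4+M\io|\nabla c|^3|\nabla\rho| .
\]
Finally, as $0\le n-\rho\le1$ and $|\nabla\cdot V|\le4|\nabla c|^2|D^2c|$,
\[
\io(\nabla\cdot V)(n-\rho)c\le4M\io|\nabla c|^2|D^2c|\le\frac12I+8M^2\io|\nabla c|^2 .
\]
To make use of $I$, we observe that
\[
\io|\nabla c|^6=-\io c\,\nabla\cdot(|\nabla c|^4\nabla c)\le6M\io|\nabla c|^4|D^2c|\le6M\Big(\io|\nabla c|^6\Big)^{\frac12}I^{\frac12},
\]
so that
\begin{equation}\label{six}
\io|\nabla c|^6\le36M^2I .
\end{equation}
Altogether, \eqref{start} implies
\begin{multline*}
\frac14\ddt\io|\nabla c|^4+\frac1{72M^2}\io|\nabla c|^6+\io n|\nabla c|^4\\
\le M\io|\nabla c|^3|\nabla\rho|+\io|\nabla u||\nabla c|^4+\io|\nabla c|^4+8M^2\io|\nabla c|^2 ,
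\end{multline*}
and \eqref{ineqc} follows from Young's inequality.
\end{proof}

To compensate for $\io|\nabla\reps|^2$, we use the function $\Phi_\eps\in C^1(\R)$ determined by
\[
\Phi_\eps=0\quad\mbox{on }(-\infty,1]\qquad\mbox{and}\qquad\Phi_\eps''=\frac2{D_\eps}\quad\mbox{on }(1,\infty).
\]
Since $D_\eps\ge k_D$ on $(1,\infty)$, its derivative is Lipschitz, and $0\le\Phi_\eps(s)\le s^2/k_D$.

\begin{lem}\label{lemn}
For every $\eta>0$,
\begin{equation}\label{ineqn}
\ddt\io\Phi_\eps(\neps)+\io|\nabla\reps|^2\le\eta\io\neps|\nabla\ceps|^4+\frac1{4\eta k_D^4}\io\neps^r .
\end{equation}
\end{lem}

\begin{proof}
Testing the first equation by $\Phi_\eps'(\neps)$ and using \eqref{D}, we find that
\begin{align*}
\ddt\io\Phi_\eps(\neps)+2\io|\nabla\reps|^2
&=2\int_{\{\neps>1\}}\frac{\neps(1-\eps\neps)}{D_\eps(\neps)}\nabla\reps\cdot\nabla\ceps\\
&\le\io|\nabla\reps|^2+\frac1{k_D^2}\int_{\{\neps>1\}}\neps^{4-2m}|\nabla\ceps|^2\\
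&\le\io|\nabla\reps|^2+\eta\io\neps|\nabla\ceps|^4+\frac1{4\eta k_D^4}\int_{\{\neps>1\}}\neps^{7-4m}.
\end{align*}
It remains to recall that $7-4m\le r$.
\end{proof}

The fluid term in \eqref{ineqc} is controlled by the standard $H^1$ energy, taken to the power $\frac32$.

\begin{lem}\label{lemu}
There is $C>0$ such that
\begin{equation}\label{inequ}
\ddt\|\nabla\ueps\|_2^3+\frac1C\io|\nabla\ueps|^3\le C\io\neps^{\frac52}.
\end{equation}
\end{lem}

\begin{proof}
Testing the third equation by $A\ueps$ gives $\ddt\|\nabla\ueps\|_2^2+\|A\ueps\|_2^2\le\|\nabla\phi\|_\infty^2\|\neps\|_2^2$. We multiply this by $\frac32\|\nabla\ueps\|_2$. By (S) and the Sobolev inequality,
\[
\io|\nabla\ueps|^3\le\|\nabla\ueps\|_2\|\nabla\ueps\|_4^2\le C_1\|\nabla\ueps\|_2\|A\ueps\|_2^2 ,
\]
and therefore, by the H\"older and Young inequalities,
\[
\ddt\|\nabla\ueps\|_2^3+\frac3{2C_1}\io|\nabla\ueps|^3\le C_2\|\nabla\ueps\|_3\|\neps\|_2^2\le\frac1{2C_1}\io|\nabla\ueps|^3+C_3\|\neps\|_2^3 .
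\]
Since $\|\neps\|_2^3\le(\io\neps)^{1/2}\io\neps^{5/2}$ by H\"older's inequality, the claim follows from \eqref{basic}.
\end{proof}

Adding the three inequalities, we obtain our main estimate.

\begin{lem}\label{L4}
There is $C>0$ such that $\|\nabla\ceps(\cdot,t)\|_4\le C$ for all $t\in[0,T_\eps]$.
\end{lem}

\begin{proof}
Let $C_1$ and $C_2$ be the constants in \eqref{ineqc} and \eqref{inequ}, and set
\begin{align*}
y&:=\io|\nabla\ceps|^4+(C_1+2)\io\Phi_\eps(\neps)+(C_1+1)C_2\|\nabla\ueps\|_2^3,\\
h&:=\frac1{C_1}\io|\nabla\ceps|^6+\io|\nabla\reps|^2+\io|\nabla\ueps|^3 .
\end{align*}
Taking $\eta:=\frac4{C_1+2}$ in \eqref{ineqn} and using $\neps^{5/2}\le\neps^r+1$, we see that
\begin{equation}\label{sum}
y'+h+\io|\nabla\reps|^2\le C_3\io\neps^r+C_3 .
\end{equation}
Since $\neps\le\reps+1$ and $\io\reps\le\io n_0$, the Poincar\'e-Sobolev inequality gives
\begin{equation}\label{sob}
\|\neps\|_6\le C_4\big(\|\nabla\reps\|_2+1\big).
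\end{equation}
As $r<\frac83$ means that $\frac{6(r-1)}5<2$, the H\"older and Young inequalities now show that
\[
C_3\io\neps^r\le C_3\Big(\io n_0\Big)^{\frac{6-r}5}\|\neps\|_6^{\frac{6(r-1)}5}\le\io|\nabla\reps|^2+C_5 .
\]
Moreover, $\Phi_\eps(s)\le s^2/k_D$ and \eqref{sob} imply that $y\le C_6(h+1)$. Thus \eqref{sum} becomes
\[
y'+\frac1{C_6}\,y\le C_3+C_5+1 .
\]
Since $y(0)$ is bounded independently of $\eps$ by \eqref{init}, so is $y$ on $[0,T_\eps]$.
\end{proof}

\section{Boundedness of $\neps$ by a level set argument}\label{s4}

A drift bounded in $L^4(\Omega)$ is subcritical in three dimensions. We can therefore pass directly from the mass of $\neps$ to its supremum.

\begin{lem}\label{Linf}
There is $K>0$ such that $\|\neps(\cdot,t)\|_\infty\le K$ for all $t\in[0,T_\eps]$.
\end{lem}

\begin{proof}
The number $N:=\sup_{t\in[0,T_\eps]}\|\neps(\cdot,t)\|_\infty$ is finite by \eqref{basic}, and we may assume that $N\ge2+4\|n_0\|_\infty$. For $k\ge\frac N2$ let $w:=(\neps-k)_+$ and
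\[
a(k):=\sup_{t\in[0,T_\eps]}\big|\{\neps(\cdot,t)>k\}\big|\le\frac{\|n_0\|_1}k\le\frac{|\Omega|}2 .
\]
We test the first equation by $w$. As $k\ge1$, Lemma \ref{L4} gives
\[
\ddt\io w^2+k_D\io|\nabla w|^2\le\frac{N^2}{k_D}\int_{\{\neps>k\}}|\nabla\ceps|^2\le C_1N^2a(k)^{\frac12}.
\]
Because $w$ vanishes on at least half of $\Omega$, the H\"older and Poincar\'e-Sobolev inequalities yield
\[
\io w^2\le a(k)^{\frac23}\|w\|_6^2\le C_2a(k)^{\frac23}\io|\nabla w|^2 .
\]
Since $w(\cdot,0)=0$, an ODE comparison shows that $\io w^2\le C_3N^2a(k)^{7/6}$ on $[0,T_\eps]$, which is trivially true if $a(k)=0$. Hence
\[
(l-k)^2a(l)\le C_3N^2a(k)^{\frac76}\qquad\mbox{whenever }l>k\ge\frac N2 .
\]
For the levels $k_j:=(\frac34-2^{-j-2})N$, $j\ge0$, this says that $a(k_{j+1})\le C_4\,4^ja(k_j)^{7/6}$, where $C_4:=64C_3$ does not depend on $N$.

Let $\delta:=(4^6C_4)^{-6}$. If $a(k_0)\le\delta$, then by induction $a(k_j)\le4^{-6j}\delta$ for all $j$. This would give $\neps\le\frac34N$, contrary to the definition of $N$. Therefore $\delta<a(k_0)\le2\|n_0\|_1/N$, that is, $N<2\|n_0\|_1/\delta$.
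\end{proof}

\section{Further estimates}\label{s5}

The remaining bounds for $\ueps$ and $\ceps$ are consequences of linear theory.

\begin{lem}\label{lemreg}
There are $C>0$ and, for each $p\in[2,\infty)$, $C(p)>0$ such that for all $t\in(0,T_\eps]$,
\[
\|\ueps(\cdot,t)\|_\infty\le C,\qquad\|\ceps(\cdot,t)\|_{W^{1,p}(\Omega)}\le C(p)\qquad\mbox{and}\qquad\|\ceps(\cdot,t)\|_{C^{1+\theta}(\bom)}\le C(1+t^{-\beta}).
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{stokes} and Lemma \ref{Linf}. Together with Lemma \ref{L4}, it shows that $f_\eps:=\ceps-\neps\ceps-\ueps\cdot\nabla\ceps$ is bounded in $L^\infty((0,T_\eps);L^4(\Omega))$. In the formula
\[
\ceps(\cdot,t)=e^{-t}e^{t\Delta}c_0+\int_0^te^{-(t-s)}e^{(t-s)\Delta}f_\eps(\cdot,s)\,ds ,
\]
the integral is thus bounded in $C^{1+\theta}(\bom)$, by \eqref{heat} and since $\beta<1$. The first summand is estimated by (H).
\end{proof}

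Now that $\neps$ is bounded, \eqref{0eps} has a genuine Lyapunov functional. For $s\ge0$ we let
\[
D_0(s):=\int_0^sD(\sigma)\,d\sigma,\qquad H_\eps(s):=D_0(s)+\eps s,\qquad\Psi_\eps(s):=\int_{\onz}^s\big(H_\eps(\sigma)-H_\eps(\onz)\big)\,d\sigma\ge0 .
\]

\begin{lem}\label{lyap}
The function $E_\eps:=2\io\Psi_\eps(\neps)+K^2\io\ceps^2$ satisfies
\begin{equation}\label{E}
E_\eps'+\io|\nabla H_\eps(\neps)|^2+K^2\io|\nabla\ceps|^2+2K^2\io\neps\ceps^2\le0 .
\end{equation}
Moreover, there is $C>0$ such that $E_\eps(0)\le C$ and $\int_0^{T_\eps}\!\io|\nabla H_\eps(\neps)|^2\le C$.
\end{lem}

\begin{proof}
Testing the first equation by $2\Psi_\eps'(\neps)$ and the second by $2\ceps$, we obtain
\begin{align*}
2\ddt\io\Psi_\eps(\neps)+2\io|\nabla H_\eps(\neps)|^2&=2\io\neps(1-\eps\neps)\nabla\ceps\cdot\nabla H_\eps(\neps)\\
&\le\io|\nabla H_\eps(\neps)|^2+K^2\io|\nabla\ceps|^2
\end{align*}
and $\ddt\io\ceps^2+2\io|\nabla\ceps|^2+2\io\neps\ceps^2=0$. This gives \eqref{E}. The bound for $E_\eps(0)$ holds because $\Psi_\eps''\le D+1$ and $n_0\in L^\infty(\Omega)$, and the last claim follows by integration.
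\end{proof}

\section{Construction of a global bounded weak solution}\label{s6}

We use the solution concept of \cite{W18}.

\begin{defi}\label{weak}
Let $n\in L^1_{loc}(\bom\times[0,\infty))$ and $c\in L^\infty_{loc}(\bom\times[0,\infty))\cap L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ be nonnegative, and let $u\in L^1_{loc}([0,\infty);W^{1,1}(\Omega;\R^3))$ satisfy $\nabla\cdot u=0$. Assume that $D_0(n)$, $n|\nabla c|$ and $n|u|$ lie in $L^1_{loc}(\bom\times[0,\infty))$. We call $(n,c,u)$ a global weak solution of \eqref{0}, \eqref{0b} if
\begin{align*}
-\int_0^\infty\!\!\io n\varphi_t-\io n_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io\Big\{D_0(n)\Delta\varphi+n\nabla c\cdot\nabla\varphi+nu\cdot\nabla\varphi\Big\},\\
-\int_0^\infty\!\!\io c\psi_t-\io c_0\psi(\cdot,0)&=\int_0^\infty\!\!\io\Big\{-\nabla c\cdot\nabla\psi-nc\psi+cu\cdot\nabla\psi\Big\},\\
-\int_0^\infty\!\!\io u\cdot\zeta_t-\io u_0\cdot\zeta(\cdot,0)&=\int_0^\infty\!\!\io\Big\{-\nabla u\cdot\nabla\zeta+n\nabla\phi\cdot\zeta\Big\}
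\end{align*}
for all $\varphi,\psi\in C_0^\infty(\bom\times[0,\infty))$ with $\frac{\partial\varphi}{\partial\nu}=0$ on $\pO\times(0,\infty)$, and all $\zeta\in C_0^\infty(\Omega\times[0,\infty);\R^3)$ with $\nabla\cdot\zeta=0$.
\end{defi}

For the limit passage we recall \cite[Corollary 4]{simon}: if $X\hookrightarrow Y\hookrightarrow Z$ are Banach spaces and the first embedding is compact, then a bounded subset of $L^\infty((0,T);X)$ whose time derivatives are bounded in $L^2((0,T);Z)$ is relatively compact in $C^0([0,T];Y)$. Since $T_\eps\to\infty$, any given compact time interval lies in $[0,T_\eps]$ for small $\eps$.

\begin{lem}\label{limit}
There are a sequence $\eps=\eps_j\searrow0$ and functions $n,c,u$ such that
\begin{align}
\neps&\to n&&\mbox{in }C^0_{loc}([0,\infty);\dual)\mbox{ and a.e.\ in }\Omega\times(0,\infty),\label{cn}\\
\ceps&\to c&&\mbox{in }C^0_{loc}([0,\infty);C^0(\bom))\mbox{ and in }C^0_{loc}((0,\infty);C^1(\bom)),\label{cc}\\
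\ueps&\to u&&\mbox{in }C^0_{loc}([0,\infty);D(A^\alpha)).\label{cu}
\end{align}
For every $t\ge0$ we have $\neps(\cdot,t)\rightharpoonup n(\cdot,t)$ in $L^2(\Omega)$ and $0\le n(\cdot,t)\le K$. The triple $(n,c,u)$ is a global weak solution satisfying \eqref{reg} and the bounds of Lemma \ref{lemreg}.
\end{lem}

\begin{proof}
By \eqref{0eps} and Lemmas \ref{Linf}, \ref{lemreg} and \ref{lyap}, both $\partial_t\neps$ and $\partial_t\ceps$ are bounded in $L^2((0,T);Z)$ for each $T>0$, where $Z:=\dual$. We apply the compactness criterion to $\neps$ with $(X,Y)=(L^2(\Omega),Z)$. We apply it to $\ceps$ with $(X,Y)=(W^{1,4}(\Omega),C^0(\bom))$ and, away from $t=0$, with $(X,Y)=(C^{1+\theta}(\bom),C^1(\bom))$. A diagonal argument gives \eqref{cc} and the first part of \eqref{cn}. In view of Lemma \ref{Linf}, the statements on $n(\cdot,t)$ follow.

For $s\ge\sigma\ge0$, \eqref{D} implies that $D_0(s)-D_0(\sigma)\ge\frac{k_D}m(s^m-\sigma^m)\ge\frac{k_D}m(s-\sigma)^m$. Hence
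\begin{align*}
\frac{k_D}m\int_0^T\!\!\io|\neps-n_{\eps'}|^{m+1}
&\le\int_0^T\!\!\io(\neps-n_{\eps'})\big(D_0(\neps)-D_0(n_{\eps'})\big)\\
&\le\|\neps-n_{\eps'}\|_{L^2((0,T);Z)}\,\|D_0(\neps)-D_0(n_{\eps'})\|_{L^2((0,T);W^{1,2}(\Omega))}.
\end{align*}
The last factor is bounded by Lemmas \ref{Linf} and \ref{lyap}, because $|\nabla D_0(\neps)|\le|\nabla H_\eps(\neps)|$. So $(n_{\eps_j})$ is a Cauchy sequence in $L^{m+1}(\Omega\times(0,T))$, and a further subsequence converges a.e. This completes \eqref{cn}, and (S) then yields \eqref{cu}.

The bounds of Lemma \ref{lemreg} pass to the limit, and together with \eqref{cn}--\eqref{cu} they give \eqref{reg}. Finally, the approximate solutions satisfy the identities of Definition \ref{weak} with $H_\eps(\neps)$ in place of $D_0(n)$ and $\neps(1-\eps\neps)\nabla\ceps$ in place of $n\nabla c$. We have $H_\eps(\neps)\to D_0(n)$ and $\neps(1-\eps\neps)\to n$ boundedly and a.e. Moreover $\nabla\ceps\to\nabla c$ in $L^2_{loc}(\bom\times[0,\infty))$ by \eqref{cc} and Lemma \ref{L4}. Thus we may let $\eps=\eps_j\searrow0$ in every term.
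\end{proof}

\section{Large time behavior}\label{s7}

\subsection{Stabilization of $n$ and $c$ in $L^2(\Omega)$}

Since the total mass is positive, the dissipation in \eqref{E} dominates $E_\eps$, however degenerate $D$ may be at zero.

\begin{lem}\label{L2}
There are $\lambda>0$ and $C>0$ such that
\[
\|n(\cdot,t)-\onz\|_2+\|c(\cdot,t)\|_2\le Ce^{-\lambda t}\qquad\mbox{for all }t\ge0 .
\]
\end{lem}

\begin{proof}
Let $C_P$ be such that $\|\psi-\overline\psi\|_2\le C_P\|\nabla\psi\|_2$ on $W^{1,2}(\Omega)$. By Taylor's formula and \eqref{D}, for $s\ge0$ we have
\begin{equation}\label{coerc}
\Psi_\eps(s)=(s-\onz)^2\int_0^1(1-\sigma)D_\eps\big((1-\sigma)\onz+\sigma s\big)\,d\sigma\ge\kappa(s-\onz)^2,\qquad\kappa:=\frac{k_D\onz^{\,m-1}}{m+1}.
\end{equation}
Convexity of $\Psi_\eps$ gives $\Psi_\eps(s)\le(s-\onz)(H_\eps(s)-H_\eps(\onz))$. As $\neps-\onz$ has mean zero, it follows that
\[
\io\Psi_\eps(\neps)\le\io(\neps-\onz)\big(H_\eps(\neps)-\overline{H_\eps(\neps)}\big)\le C_P\|\neps-\onz\|_2\|\nabla H_\eps(\neps)\|_2 .
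\]
In view of \eqref{coerc}, this implies
\begin{equation}\label{p1}
\io\Psi_\eps(\neps)\le\frac{C_P^2}\kappa\io|\nabla H_\eps(\neps)|^2 .
\end{equation}
For the signal, we note that $\onz\,|\Omega|\,\overline{\ceps}^{\,2}=\io\neps\overline{\ceps}^{\,2}\le2\io\neps\ceps^2+2K\io(\ceps-\overline{\ceps})^2$, whence
\begin{equation}\label{p2}
\io\ceps^2=|\Omega|\,\overline{\ceps}^{\,2}+\io(\ceps-\overline{\ceps})^2\le\frac2{\onz}\io\neps\ceps^2+\Big(1+\frac{2K}{\onz}\Big)C_P^2\io|\nabla\ceps|^2 .
\end{equation}
By \eqref{p1} and \eqref{p2}, the inequality \eqref{E} yields $E_\eps'+2\lambda E_\eps\le0$ with some $\lambda>0$. Using \eqref{coerc} again, we obtain
\[
2\kappa\|\neps(\cdot,t)-\onz\|_2^2+K^2\|\ceps(\cdot,t)\|_2^2\le E_\eps(0)e^{-2\lambda t}\qquad\mbox{for all }t\in[0,T_\eps].
\]
Since $E_\eps(0)$ is bounded, the claim follows for every $t$ from Lemma \ref{limit} and weak lower semicontinuity.
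\end{proof}

\subsection{Decay of $u$}

The constant part of the density exerts no force on the fluid, so $u$ inherits the decay of $n-\onz$.

\begin{lem}\label{udecay}
There are $\lambda>0$ and $C>0$ such that $\|u(\cdot,t)\|_\infty\le Ce^{-\lambda t}$ for all $t\ge0$.
\end{lem}

\begin{proof}
As $\proj\nabla\phi=0$, we have $u_t+Au=\proj[(n-\onz)\nabla\phi]$. We may assume that $\lambda<\mu$ in Lemma \ref{L2}. Then \eqref{stokes} shows that
\[
\|A^\alpha u(\cdot,t)\|_2\le e^{-\mu t}\|A^\alpha u_0\|_2+C_1e^{-\lambda t}\int_0^\infty\sigma^{-\alpha}e^{-(\mu-\lambda)\sigma}\,d\sigma ,
\]
and the embedding $D(A^\alpha)\hookrightarrow L^\infty(\Omega)$ concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{limit} provides a global weak solution with the properties \eqref{reg}, and Lemma \ref{udecay} gives the part of \eqref{decay} concerning $u$. For the other two parts we may assume that $p\ge2$. We use the interpolation inequalities
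\[
\|n-\onz\|_p\le\|n-\onz\|_\infty^{1-\frac2p}\|n-\onz\|_2^{\frac2p}
\qquad\mbox{and}\qquad
\|c\|_{W^{1,\infty}(\Omega)}\le C\|c\|_{C^{1+\theta}(\bom)}^{\gamma}\|c\|_2^{1-\gamma},
\]
where $\gamma:=\frac5{5+2\theta}\in(0,1)$. In each product, the first norm is bounded for $t\ge1$ by Lemma \ref{limit}, and the second decays exponentially by Lemma \ref{L2}.
\end{proof}

\end{document}
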